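\documentclass[a4paper,11pt]{article}

\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{rrule}{Reduction Rule}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\Oh}{{\mathcal{O}}}
\newcommand{\cB}{{\mathcal{B}}}

\title{\bf Weighted Tree Deletion Set has a Cubic Kernel\\ (with a short proof)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of {\sc Weighted Tree Deletion Set} consists of a graph with positive integer vertex weights and a budget $k$, and asks for a set of vertices of weight at most $k$ whose removal leaves a tree. Giannopoulou, Lokshtanov, Saurabh and Such\'y proved that this problem has a kernel with $\Oh(k^4)$ vertices and edges. We give a short, self-contained proof of their theorem, which also lowers the bound to $\Oh(k^3)$. The algorithm has two reduction rules, and its only subroutines are maximum flow and Gaussian elimination. For the unweighted problem it yields a kernel of size $\Oh(k^4)$, where the published bound is $\Oh(k^5)$.
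\end{abstract}

\section{Introduction}

Given a graph $G$ and an integer $k$, the {\sc Tree Deletion Set} problem asks whether $G$ can be turned into a tree by removing at most $k$ vertices. Asking for a forest instead gives {\sc Feedback Vertex Set}. The connectivity requirement has a large effect on approximability: {\sc Feedback Vertex Set} can be approximated within a factor of $2$~\cite{BBF}, whereas a factor of $n^{1-\epsilon}$ for {\sc Tree Deletion Set} would imply ${\sf P}={\sf NP}$~\cite{Yan}. Nevertheless, Raman, Saurabh and Such\'y~\cite{RSS} showed that {\sc Tree Deletion Set} is fixed-parameter tractable.

Our subject is kernelization. A {\em kernel of size $f(k)$} is a polynomial time algorithm that replaces an instance with parameter $k$ by an equivalent one in which the parameter, and the total number of vertices and edges, are at most $f(k)$. For {\sc Feedback Vertex Set}, the first polynomial kernel, due to Burrage et al.~\cite{BEFLMR}, was improved to a cubic one by Bodlaender~\cite{Bod} and to a quadratic one by Thomass\'e~\cite{Tho}. Giannopoulou, Lokshtanov, Saurabh and Such\'y~\cite[Theorem~3]{GLSS} proved that the vertex-weighted version of {\sc Tree Deletion Set} has a kernel of size $\Oh(k^4)$ that can be written with $\Oh(k^4\log k)$ bits. The journal version of their paper~\cite{GLSSj} gives a kernel of size $\Oh(k^5)$ for the unweighted problem. We know of no later simplification or improvement of these results.

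Their proof starts from an approximate feedback vertex set, enlarges it by Thomass\'e's theorem on flowers, and closes it under least common ancestors. It then classifies and counts the components of the rest of the graph, inserts double edges, and contracts all but $\Oh(k^3)$ of the components into vertices whose neighbors are pairwise joined by double edges. These vertices are finally read as linear equations in $\Oh(k^2)$ variables, most of which are shown to be redundant.

In this paper we show that the linear equations can do their work without this decomposition. The result is a much shorter proof and a kernel of size $\Oh(k^3)$, with $\Oh(k^3\log k)$ bits.

\medskip
\noindent{\bf Our methods.}
Once leaves and long paths of degree two have been contracted, a yes instance of maximum degree $D$ has size $\Oh(kD)$. So it suffices to make progress whenever some vertex $v$ has degree larger than about $3k^2$. We do this with two observations.
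\begin{enumerate}
\item Let $C$ consist of $v$ and the vertices joined to $v$ by $k+2$ internally disjoint paths. Then $v$ lies in every solution, or else $|C|\le k+1$ and more than $2(k+1)(k+2)$ components of $G\setminus C$ are trees.
\item Let $C$ be {\em any} set of at most $k+1$ vertices. For every solution $S$, all but $2k+1$ of the tree components of $G\setminus C$ send exactly one edge to $C\setminus S$. Sending exactly one edge is a linear equation in $|C|$ variables. Hence, when there are many tree components, one of them has an equation implied by the others and can be deleted.
\end{enumerate}
The second observation follows from counting the edges of a forest, and it removes the need for double edges. The first keeps the number of variables linear in $k$, which is where we save a factor of $k$.

Several ingredients come from earlier work. Encoding connectivity by linear equations, and thinning the equations by repeatedly extracting a basis, are the key ideas of~\cite{GLSS}. Our rule for low degrees is a reformulation of rules from~\cite{RSS}. The test with $k+2$ disjoint paths appears in the cubic kernel for {\sc Feedback Vertex Set}~\cite{Bod,BvD}, and the plan of bounding the maximum degree is that of~\cite{Tho}. Everything we use from these papers is proved below.

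\section{Basic Notions}

Graphs may have double edges. A double edge is a cycle of length two, and its two edges are counted separately in degrees, edge counts and families of paths. We exclude loops and higher multiplicities. This loses nothing, since a vertex with a loop has to be deleted and a third parallel edge has no effect on our problem. None of our rules creates a double edge, so a simple input gives a simple output.

For $S\subseteq V(G)$ we write $G\setminus S$ for the subgraph induced by $V(G)\setminus S$. A {\em tree} is a nonempty connected graph without cycles, and a {\em tree component} of a graph is a connected component that is a tree. For a weight function $w$ we put $w(S)=\sum_{v\in S}w(v)$. A reduction rule is {\em safe} if it turns every instance into an equivalent one.

We use two textbook algorithms. The maximum number of internally disjoint paths between two vertices can be found in polynomial time by a maximum flow computation. A basis of the span of a given family of rational vectors can be selected from that family in polynomial time by Gaussian elimination.

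\section{A cubic kernel for {\sc Weighted Tree Deletion Set}}

We work with the same problem as~\cite{GLSS}.

\begin{center}
\fbox{\begin{minipage}{.95\textwidth}
\textsc{Weighted Tree Deletion Set (wTDS)}

\smallskip
\begin{tabular}{rl}
\textit{Instance:} & A graph $G$, weights $w:V(G)\to\{1,2,\dots\}$, and an integer $k\ge 1$.\\
\textit{Parameter:} & $k$.\\
\textit{Question:} & Is $G\setminus S$ a tree for some $S\subseteq V(G)$ with $w(S)\le k$?
\end{tabular}
\end{minipage}}
\end{center}

\noindent We call such a set $S$ a {\em solution}. As the weights are positive, a solution has at most $k$ vertices. Throughout, we set
\[
L=2(k+1)(k+2)\qquad\text{and}\qquad D=3(k+1)(k+2),
\]
where $k$ is the parameter of the current instance.

\subsection{A Reduction Rule for Low Degrees}

In this subsection we reduce the task to bounding the maximum degree.

\begin{rrule}[cf.~\cite{RSS}]\label{rule:low}
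Contract an edge $uv$ into a vertex of weight $w(u)+w(v)$ if
\begin{enumerate}[(a)]
\item $u$ or $v$ has degree $1$, or
\item there is a path $x,y,u,v$ on four vertices of degree $2$ in $G$ such that $\min\{w(x),w(y)\}\le\min\{w(u),w(v)\}$.
\end{enumerate}
\end{rrule}

Note that every path on four vertices of degree $2$ satisfies (b) in at least one of its two directions.

\begin{lemma}\label{lem:low}
Reduction Rule~\ref{rule:low} is safe.
\end{lemma}

\begin{proof}
In both cases $uv$ is a single edge and its ends have no common neighbor. The solutions of the new instance therefore correspond to those solutions of the old one that contain both or neither of $u$ and $v$. We show that every yes instance has such a solution.

Let $S$ be a solution of minimum weight, and suppose that it contains exactly one vertex $s\in\{u,v\}$. The graph $T^+=G\setminus(S\setminus\{s\})$ is connected, and by minimality it is not a tree. So $s$ sends at least two edges to the tree $G\setminus S$, and $uv$ lies on a cycle of $T^+$. This is impossible in case~(a). In case~(b) the vertex $s$ has degree $2$, so $T^+$ has exactly one cycle. As $u$ and $y$ have degree $2$, this cycle passes through $y$ and $x$. Let $z$ be the lighter of these two vertices. Since $z$ has degree $2$, removing it from $T^+$ leaves a tree. As $w(z)\le w(s)$, the set $(S\setminus\{s\})\cup\{z\}$ is a solution that avoids both $u$ and $v$.
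\end{proof}

\begin{lemma}\label{lem:size}
Let $(G,w,k)$ be a yes instance to which Reduction Rule~\ref{rule:low} does not apply. If $G$ has maximum degree at most $D$, then $|V(G)|+|E(G)|\le 16kD$.
\end{lemma}

\begin{proof}
Let $S$ be a solution, let $T=G\setminus S$, and let $m\le kD$ be the number of edges between $S$ and $T$. We show that $|V(T)|\le 7kD$. We may assume that $T$ has at least two vertices, so that all of them have degree at least $2$ in $G$. Since $T$ is a tree,
\[
\sum_{v\in V(T)}(\deg_G(v)-2)=m-2 .
\]
Hence the set $B$ of vertices of $T$ with degree at least $3$ in $G$ has size at most $m$. Its degrees sum to at most $3m$, because $d\le 3(d-2)$ for $d\ge3$. Each component of $T\setminus B$ is a path on at most three vertices and sends exactly two edges to $B\cup S$. There are at most $3m+m$ such edges in total, and thus at most $2m$ such paths. So $|V(T)|\le m+6m\le 7kD$.

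It follows that $G$ has at most $7kD+k$ vertices and at most $7kD+kD$ edges.
\end{proof}

\subsection{The Structure around a Vertex of High Degree}

For a vertex $v$, let $C_v$ be the set consisting of $v$ and all vertices $u\ne v$ that are joined to $v$ by $k+2$ internally disjoint paths.

\begin{lemma}\label{lem:high}
Let $v$ be a vertex of degree more than $D$. If some solution avoids $v$, then $|C_v|\le k+1$ and $G\setminus C_v$ has more than $L$ tree components.
\end{lemma}

\begin{proof}
Let $S$ be a solution with $v\notin S$. If a vertex $u\in C_v\setminus\{v\}$ were outside $S$, then two of its $k+2$ paths to $v$ would avoid $S$ and form a cycle. Thus $C_v\subseteq S\cup\{v\}$, and $|C_v|\le k+1$.

Call the components of the forest $G\setminus(S\cup\{v\})$ {\em branches}. As $G\setminus S$ is a tree, $v$ sends exactly one edge to each branch. It sends at most $2k$ edges to $S$, so there are more than $D-2k$ branches. If $s\in S$ has a neighbor in a branch, then there is a path from $s$ to $v$ whose interior lies in that branch. Each $s\in S\setminus C_v$ therefore has neighbors in at most $k+1$ branches. Consequently, more than
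\[
D-2k-k(k+1)=L+2
\]
branches have no neighbor in $S\setminus C_v$. Each of them is a tree component of $G\setminus C_v$.
\end{proof}

\subsection{Linear Equations and Irrelevant Components}

The marking procedure in the next proof is the one of~\cite[Section~3.3]{GLSS}. The difference is that we apply it to arbitrary tree components, with no assumption on their neighborhoods.

\begin{lemma}\label{lem:irrelevant}
Let $C\subseteq V(G)$ be a set of at most $k+1$ vertices such that $G\setminus C$ has more than $L$ tree components. Given $C$, one can find in polynomial time a tree component $H_0$ of $G\setminus C$ whose deletion, with $k$ unchanged, gives an equivalent instance.
\end{lemma}

\begin{proof}
With each tree component $H$ of $G\setminus C$ associate the affine function
\[
\ell_H(x)=\sum_{c\in C}e(c,H)\,x_c-1,\qquad x\in\mathbb{Q}^C,
\]
where $e(c,H)$ is the number of edges between $c$ and $H$. These functions lie in a vector space of dimension $|C|+1\le k+2$.

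We mark tree components in $2k+2$ rounds. In round $i$, choose a set $\cB_i$ of unmarked tree components whose functions form a basis of the span of the functions of all unmarked tree components, and mark the members of $\cB_i$. At most $(2k+2)(k+2)=L$ components get marked, so some tree component $H_0$ is never marked. The sets $\cB_i$ are pairwise disjoint, and for every $i$ the function $\ell_{H_0}$ is a linear combination of the functions $\ell_H$ with $H\in\cB_i$. Let $G'=G\setminus V(H_0)$.

\medskip
\noindent{\em Claim.} If $S$ is a solution for $G$ or for $G'$, then exactly one edge of $G$ joins $H_0$ to $C\setminus S$.

\medskip
\noindent{\em Proof of the Claim.}
Let $T$ be the tree $G\setminus S$ or $G'\setminus S$, respectively, and let $x\in\{0,1\}^C$ be the characteristic vector of $C\setminus S$. Then $\ell_H(x)+1$ is the number of edges between $H$ and $C\setminus S$. A marked component $H$ that avoids $S$ is a subtree of $T$, and these are precisely the edges of $T$ that leave it. Every marked component $H$ with $\ell_H(x)\neq0$ is therefore of one of three kinds.
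\begin{enumerate}[(i)]
\item $H$ meets $S$. There are at most $k$ such components.
\item $H$ avoids $S$ and sends no edge to $C\setminus S$. Then $H=T$, so there is at most one such component.
\item $H$ avoids $S$ and sends at least two edges to $C\setminus S$. Suppose there are $b\ge1$ such components. Take the subforest of $T$ induced by them and $C\setminus S$, and contract each of them to a vertex. The result is a forest with at most $b+k+1$ vertices and at least $2b$ edges, so $b\le k$.
\end{enumerate}
In total, at most $2k+1$ marked components have $\ell_H(x)\ne0$. One of the $2k+2$ sets $\cB_i$ contains none of them, and it follows that $\ell_{H_0}(x)=0$.\hfill$\diamond$

\medskip
If $S$ is a solution for $G'$, then by the Claim $G\setminus S$ is obtained by joining the trees $G'\setminus S$ and $H_0$ with one edge. So $S$ is a solution for $G$. Conversely, let $S$ be a solution for $G$. By the Claim, the tree $G\setminus S$ has a vertex outside $H_0$, and at most one of its edges has exactly one end in $H_0$. Removing from it the vertices of $H_0$ thus leaves a tree, and $S\setminus V(H_0)$ is a solution for $G'$.
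\end{proof}

\subsection{The Main Theorem}

Lemmas~\ref{lem:high} and~\ref{lem:irrelevant} together give our second rule.

\begin{rrule}\label{rule:high}
Let $v$ be a vertex of degree more than $D$. If $|C_v|\le k+1$ and $G\setminus C_v$ has more than $L$ tree components, then delete the component given by Lemma~\ref{lem:irrelevant} for $C=C_v$. Otherwise, delete $v$ and decrease $k$ by $w(v)$.
\end{rrule}

The rule is safe in the first case by Lemma~\ref{lem:irrelevant}. It is safe in the second case because, by Lemma~\ref{lem:high}, every solution then contains $v$. It can be applied in polynomial time, as $C_v$ is found with one flow computation per vertex.

\begin{theorem}\label{thm:main}
{\sc wTDS} has a kernel with at most $48k(k+1)(k+2)$ vertices and edges in total, parameter at most $k$, and weights at most $k+1$. In particular, it has a kernel of size $\Oh(k^3)$ and $\Oh(k^3\log k)$ bits.
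\end{theorem}

\begin{proof}
Apply Reduction Rules~\ref{rule:low} and~\ref{rule:high} until neither applies or $k\le0$. Each application lowers the number of vertices and does not increase $k$, so this takes polynomial time.

If $k\le 0$, then the answer is yes exactly when $k=0$ and $G$ is a tree, and we output a fixed yes or no instance accordingly. Otherwise $G$ has maximum degree at most $D$, since Reduction Rule~\ref{rule:high} does not apply. If $|V(G)|+|E(G)|>16kD=48k(k+1)(k+2)$, then the answer is no by Lemma~\ref{lem:size}, and we output a fixed no instance. In the remaining case we lower every weight above $k+1$ to $k+1$, which does not change the set of solutions, and output the resulting instance. Each of its vertices, edges and weights is encoded with $\Oh(\log(k+1))$ bits.
\end{proof}

\begin{corollary}
{\sc Tree Deletion Set} has a kernel of size $\Oh(k^4)$.
\end{corollary}

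\begin{proof}
The case $k=0$ is trivial. Otherwise give every vertex weight $1$, and let $(G',w',k')$ be the output of Theorem~\ref{thm:main}. Attach $w'(v)-1\le k$ new leaves to each vertex $v$ of $G'$ and reset all weights to $1$. The new graph has $\Oh(k^4)$ vertices and edges. Contracting the new leaves by Reduction Rule~\ref{rule:low}(a) restores $(G',w',k')$, so the two instances are equivalent by Lemma~\ref{lem:low}.
\end{proof}

\end{document}
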